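\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{On the height of minimal hypersurfaces in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a compact connected minimal surface, of any topology, joining the two planes of a slab. We prove that the convex hulls of its upper and lower boundary have total area at least that of the two discs bounded by the maximally stable catenoidal waist, and that only this waist gives equality. In higher dimensions we bound the height of the slab sharply by the surface areas of the two convex hulls, and also by the flux of $\Sigma$. Finally we show that the area comparison of Choe and Daniel with a catenoid of the same flux fails in $\mathbb H^2\times\R$.
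\end{abstract}

\maketitle

\section{Introduction}

A soap film joining two wires breaks when the wires are pulled too far apart. For two equal coaxial circles the last film is the maximally stable waist of the catenoid, and several theorems say that no other minimal surface does better. In 1975 Osserman and Schiffer bounded the height of a minimal annulus in a slab by the lengths of its boundary curves \cite{OS}. Bernstein and Breiner removed the restriction on the genus \cite{BB}. They also showed that the same waist has least area among the embedded minimal annuli in the slab, and conjectured that this holds for every topology. Choe and Daniel confirmed it when the horizontal sections are coherently oriented, by comparing the surface with a catenoid of the same flux \cite{CD}, and Zhigalov treated all immersed annuli \cite{Z}. Very recently Tkachev improved the height bound by replacing the lengths with the perimeters of the convex hulls \cite{T}.

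In higher dimensions the height has been estimated by the circumradius of the sections \cite{VM,MT,K,T97} and then by their mean width \cite{T}. Thus all these bounds involve a linear size of the boundary, and they say little when the boundary is long and thin.

In this paper we prove that in $\R^3$ the perimeter can be replaced by the \emph{area}. If a connected minimal surface joins two planes at distance $2a$, and $\Omega_\pm$ are the convex hulls of its boundary in these planes, then
$$\Area(\Omega_-)+\Area(\Omega_+)\geq2\pi\Big(\frac{\cosh\beta}{\beta}\Big)^2a^2,\qquad \beta\tanh\beta=1,$$
with equality only for the maximally stable waist (Theorem \ref{area}). It is essential to add the two areas: Schwarz symmetrization of the boundary curves can destroy the existence of a connected minimal surface (Remark \ref{example}). In $\R^{n+1}$, $n\geq3$, we replace the mean widths of $\Omega_\pm$ by their surface areas (Theorem \ref{perimeter}). We also show that the catenoid is the tallest minimal hypersurface of given flux (Theorem \ref{flux}). None of these results requires embeddedness, orientability or any topological hypothesis.

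For the first two theorems we enclose the given hypersurface in a smooth minimal hypersurface with convex sections. This is done by Perron's method and a convex envelope argument in the manner of \cite{ALL,CS}. It may be compared with the stable annulus of Meeks and White \cite{MW} and with the convex theory of Bernoulli's free boundary problem \cite{CT}. On the new hypersurface we average the slope along the sections, an idea taken from \cite{CD}. For the surface area we use the average of \cite{CD} together with the Alexandrov--Fenchel inequality. For the enclosed area we average the angle of inclination against the curvature of the section. Gage's inequality \cite{G} then yields a closed system of two differential inequalities, and this system has an explicit monotone quantity. The third theorem rests on an inequality for support functions which is found in \cite{T}.

Choe and Daniel asked for a version of their theorem in $\mathbb H^2\times\R$. We show in Proposition \ref{hyp} that the comparison at equal flux is false there. We do not settle the conjecture of Bernstein and Breiner on the area of the surface itself, and we have not been able to extend Theorem \ref{area} to the volumes of $\Omega_\pm$ when $n\geq3$. Some questions are collected at the end.

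\section{Convex sections}

Let $n\geq2$, $m=n-1$, and let $\sigma$ be the volume of the unit sphere $\mathbb S^m$. Points of $\R^{n+1}$ are written $X=(x,z)$ with $x\in\R^n$, and the section of a set $S$ at height $t$ is $S_t=\{x:(x,t)\in S\}$. We say that $\Sigma$ \emph{spans} the slab $\mathrm H_{-a}^a=\{-a\leq z\leq a\}$ if it is a compact connected minimal hypersurface, smoothly immersed up to the boundary, whose boundary lies in $\partial\mathrm H^a_{-a}$ and meets both hyperplanes. By the maximum principle the interior of $\Sigma$ lies in the open slab. We set
$$\Omega_\pm=\conv\Sigma_{\pm a}.$$
Since $z$ is harmonic on $\Sigma$, the \emph{flux} $f=\int_{\{z=t\}}|\nabla z|$ is the same at all regular levels.

Near a point where $\nabla z\neq0$, choose a unit normal to the sections in $\R^n$ and regard them as moving in the normal direction as $t$ increases. Let $v=\sinh\kappa$ be their speed, $\mathrm ds$ their volume element and $H$ the sum of their principal curvatures, positive for a sphere with its outer normal. Then $|\nabla z|=1/\cosh\kappa$, and the mean curvature of $\Sigma$ is $H(1+v^2)^{-1/2}-(1+v^2)^{-3/2}\partial_tv$. Hence along the normal trajectories
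\begin{equation}\label{flow}
\partial_tv=(1+v^2)H,\qquad \partial_t\kappa=H\cosh\kappa,\qquad\partial_t(\mathrm ds)=Hv\dd s.
\end{equation}
In particular the measure $\mathrm d\mu=\mathrm ds/\cosh\kappa$, whose total mass is $f$, is preserved.

The catenoid with neck radius $\rho$ has flux $\sigma\rho^m$. Its sections of radius $r$ are at distance $\rho\,\tau(r/\rho)$ from the neck, where
$$\tau(r)=\int_1^r\frac{\mathrm du}{\sqrt{u^{2m}-1}}.$$
A \emph{catenoidal waist} is a compact part of a vertical catenoid between two horizontal hyperplanes. Two coaxial horizontal spheres of radii $r_\pm$ bound a waist if and only if the distance between their hyperplanes is at most
$$D(r_-,r_+)=\max_{0<\rho\leq\min(r_-,r_+)}\rho\,\big(\tau(r_-/\rho)+\tau(r_+/\rho)\big).$$

We shall work with closed sets satisfying a maximum principle, as in \cite{W}. Call a compact set $S\subset\mathrm H^a_{-a}$ \emph{admissible} if the following holds: whenever $\psi$ is a $C^2$ function, $\psi|_S$ has a local minimum at a point $X$ of the open slab and $\nabla\psi(X)\neq0$, the trace of $\nabla^2\psi(X)$ on $\nabla\psi(X)^\perp$ is nonnegative. Every $\Sigma$ spanning the slab is admissible, since that trace is then $\Delta_\Sigma\psi$.

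\begin{lemma}\label{adm}
{\rm(i)} If $S$ is admissible and $-a\leq t_1<t_2\leq a$, then $S\cap\{t_1\leq z\leq t_2\}$ lies in the convex hull of $S\cap\{z=t_1,t_2\}$.

{\rm(ii)} The closure of a bounded union of admissible sets is admissible.

{\rm(iii)} If $S$ is admissible, so is $S^*=\{(\frac{x+y}2,t):x,y\in S_t\}$.
\end{lemma}

\begin{proof}
(i) Otherwise some closed ball, centered at $P$ say, contains $S\cap\{z=t_1,t_2\}$ but not $S\cap\{t_1\leq z\leq t_2\}$. Then $\psi=-|X-P|^2$ violates the definition at the point of the latter set farthest from $P$.

(ii) Adding a quartic term to $\psi$, we may assume that the minimum at $X$ is strict. Then $\psi$ has local minima on members of the union at points tending to $X$, and we pass to the limit.

(iii) Let $\psi|_{S^*}$ have a local minimum at $X_0$ in the open slab, with $\nabla\psi(X_0)\neq0$. As before we may take a closed ball $B$ about $X_0$, inside the open slab, such that $\nabla\psi\neq0$ on $B$ and $X_0$ is the only minimum point on $S^*\cap B$. Minimize
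$$\Phi(X,Y)=\psi\Big(\frac{X+Y}2\Big)+\frac{(z(X)-z(Y))^2}{2\varepsilon}$$
over the pairs in $S\times S$ whose midpoint lies in $B$. As $\varepsilon\to0$, the minimizing pairs satisfy $z(X)-z(Y)\to0$ and their midpoints $M$ tend to $X_0$. So for small $\varepsilon$ we have a local minimum on $S\times S$ with $X,Y$ in the open slab. It suffices to prove that $\tr_{\nabla\psi^\perp}\nabla^2\psi\geq0$ at $M$.

The two partial gradients of $\Phi$ are $q_1=\frac12\nabla\psi+\lambda\partial_z$ and $q_2=\frac12\nabla\psi-\lambda\partial_z$ for some $\lambda\in\R$. Apply the theorem of sums \cite[Theorem 3.2]{CIL} to the zero functions on two copies of $S$. For each $\delta>0$ it gives quadratic forms $A_1,A_2$ with $A_1\oplus A_2\leq\nabla^2\Phi+\delta(\nabla^2\Phi)^2$, such that $(q_1,A_1)$ and $(q_2,A_2)$ are limits of gradients and Hessians of $C^2$ functions at local minima on $S$ tending to $X$ and $Y$ respectively. Hence $\tr_{q_j^\perp}A_j\geq0$ if $q_j\neq0$. Moreover, if $\xi,\eta$ have the same vertical component, then
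\begin{equation}\label{sums}
A_1(\xi)+A_2(\eta)\leq\nabla^2\psi\Big(\frac{\xi+\eta}2\Big)+C\delta(|\xi|^2+|\eta|^2),
\end{equation}
where $C$ does not depend on $\delta$.

Let $g$ be the horizontal part of $\nabla\psi(M)$. If $g=0$, then one of the $q_j$, say $q_1$, is a nonzero vertical vector. We sum \eqref{sums} with $\eta=0$ and $\xi$ running over a horizontal orthonormal basis, and let $\delta\to0$.

If $g\neq0$, let $e_1,\dots,e_m$ be horizontal orthonormal vectors orthogonal to $g$. Then $q_j^\perp$ is spanned by the $e_i$ and a vector $V_j=(p_j\,g/|g|,1)$. Likewise $\nabla\psi^\perp$ is spanned by the $e_i$ and $\frac12(V_1+V_2)=(p\,g/|g|,1)$, where $p=\frac12(p_1+p_2)$. Summing \eqref{sums} over the pairs $(e_i,e_i)$, $(p_1e_i,p_2e_i)$ and $(V_1,V_2)$, we get
$$0\leq\sum_{j=1}^2(1+p_j^2)\tr_{q_j^\perp}A_j\leq(1+p^2)\tr_{\nabla\psi^\perp}\nabla^2\psi+\mathrm O(\delta).$$
Again we let $\delta\to0$.
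\end{proof}

By (i), if the sections of an admissible set are nonempty, then their support functions are convex in $t$. Being uniformly bounded, they are locally Lipschitz on $(-a,a)$, uniformly in the direction. So $t\mapsto\conv S_t$ is locally Lipschitz for the Hausdorff distance.

\begin{proposition}\label{tube}
Let $\Sigma$ span $\mathrm H^a_{-a}$. Then there are convex bodies $K_t\subset\R^n$, $|t|<a$, with
\begin{equation}\label{incl}
\Sigma_t\subset K_t\subset\frac{a-t}{2a}\,\Omega_-+\frac{a+t}{2a}\,\Omega_+,
\end{equation}
such that $\widehat\Sigma=\bigcup_{|t|<a}\partial K_t\times\{t\}$ is a smooth minimal hypersurface transverse to the horizontal hyperplanes.
\end{proposition}

\begin{proof}
Let $K$ be the closure of the union of all admissible sets $S$ with $S_{\pm a}\subset\Omega_\pm$. By Lemma \ref{adm} (i) and (ii), $K$ is the largest such set, and it satisfies \eqref{incl}. By (iii) we have $K^*\subset K$, so every $K_t$ is convex.

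We claim that $\Sigma_t$ lies in no hyperplane $\Pi$ of $\R^n$ when $|t|<a$. Suppose it does, and take a point of $\Sigma$ at height $t$ where $|x|$ is largest. Call its horizontal position $x_0$. If $\nabla z\neq0$ there, then $\Sigma_t$ contains a neighborhood of $x_0$ in $\Pi$, contrary to the choice of $x_0$. If $\nabla z=0$, then $\Sigma$ contains a graph $z=t+\mathrm O(|x-x_0|^2)$ over a neighborhood of $x_0$ in $\R^n$. The Lipschitz property then gives $\operatorname{dist}(x,\Pi)=\mathrm O(|x-x_0|^2)$ on that neighborhood, which is absurd. Thus $K_t$ has interior points.

Let $x_0\in\partial K_{t_0}$. Put the origin of $\R^n$ in the interior of $K_{t_0}$ and $x_0$ on the positive $x_n$-axis. Since the convex bodies $K_t$ vary continuously, near $(x_0,t_0)$ we have $K=\{x_n\leq u(x_1,\dots,x_m,z)\}$ with $u$ continuous. Write
$$\mathcal M\varphi=\Delta\varphi-\frac{\nabla^2\varphi(\nabla\varphi,\nabla\varphi)}{1+|\nabla\varphi|^2}.$$
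If a $C^2$ function $\varphi$ touches $u$ from above, then admissibility applied to $\psi=\varphi-x_n$ gives $\mathcal M\varphi\geq0$ at the point of contact.

Suppose that $\varphi$ touches $u$ from below with $\mathcal M\varphi>0$. After subtracting a quartic term, we may assume that $\mathcal M\varphi>0$ on a small closed ball $B$ about the point of contact and that $\varphi+\delta<u$ on $\partial B$ for some $\delta>0$. Let $K'$ be the union of $K$ and the region $\{u\leq x_n\leq\varphi+\delta\}$ over $B$. It satisfies the condition of admissibility at the points of $K$, because $K$ does. Near any other point it is the subgraph of $\varphi+\delta$, and there the condition follows from $\mathcal M\varphi>0$. This contradicts the maximality of $K$.

Hence $u$ is a viscosity solution of the minimal surface equation. On a small ball let $w$ be the classical solution with the same continuous boundary values \cite[Chapter 16]{GT}. If $u-w$ were positive somewhere, then on a slightly smaller ball $u-(w-\varepsilon e^{\Lambda z})$ would have an interior maximum for small $\varepsilon$. But $\mathcal M(w-\varepsilon e^{\Lambda z})<0$ there if $\Lambda$ is large and $\varepsilon$ is small. So $u\leq w$, and similarly $u\geq w$. Therefore $\widehat\Sigma$ is locally a smooth minimal graph in a horizontal direction.
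\end{proof}

The cases of equality will be decided by the following lemma. Its proof uses the known differential inequality for the outer radius of the sections (see \cite{VM,T97}).

\begin{lemma}\label{rigid}
Let $\Sigma$ span $\mathrm H^a_{-a}$. If $\Omega_\pm$ are concentric balls of radii $r_\pm>0$ and $2a=D(r_-,r_+)$, then the image of $\Sigma$ is a catenoidal waist.
\end{lemma}

\begin{proof}
Take the common center as origin. The function $R(t)=\max_{\Sigma_t}|x|$ is positive, convex and continuous on $[-a,a]$. Where it is twice differentiable, apply admissibility to $\psi=P(z)-|x|$, with $P$ a parabola touching $R$ from above. This gives $RR''\geq m(1+R'^2)$ almost everywhere.

Let $\rho=R(t_0)$ be the minimum of $R$. For $t>t_0$ we have $R'>0$, and $\log(1+R'^2)-2m\log R$ is nondecreasing. So $R'\geq\sqrt{(R/\rho)^{2m}-1}$, that is, $\rho\,\tau(R/\rho)-(t-t_0)$ is nondecreasing. The same argument applies for $t<t_0$. Hence
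$$2a\leq\rho\,\tau(r_-/\rho)+\rho\,\tau(r_+/\rho)\leq D(r_-,r_+)=2a,$$
and consequently $\rho\,\tau(R(t)/\rho)=|t-t_0|$ for all $t$. Thus $\Sigma$ touches a catenoid from the inside at every level. The strong maximum principle and the connectedness of $\Sigma$ finish the proof.
\end{proof}

\section{Theorems}

We begin with $\R^3$. Let $\beta>0$ be the solution of $\beta\tanh\beta=1$. The maximally stable waist in $\mathrm H^a_{-a}$ is $\{|x|=\frac a\beta\cosh\frac{\beta z}a\}$. Its boundary circles have radius $r=\frac a\beta\cosh\beta$, and $D(r,r)=2a$.

\begin{theorem}\label{area}
Let $\Sigma\subset\R^3$ span $\mathrm H^a_{-a}$. Then
\begin{equation}\label{main}
\Area(\Omega_-)+\Area(\Omega_+)\geq2\pi\Big(\frac a\beta\cosh\beta\Big)^2.
\end{equation}
Equality holds if and only if the image of $\Sigma$ is the maximally stable waist, up to a horizontal translation.
\end{theorem}

\begin{proof}
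After a homothety we have $a=\beta$. We work on the surface $\widehat\Sigma$ of Proposition \ref{tube}. Here $H\geq0$ is the curvature of $\partial K_t$, and $H\dd s/2\pi$ is a probability measure. Define
$$y(t)=\frac1\pi\Area(K_t),\qquad\Theta(t)=\frac1{2\pi}\int_{\partial K_t}(\arctan v)\,H\dd s.$$
Since $\pi y'=\int v\dd s$, it follows from \eqref{flow} and the convexity of $\tan^2$ that
\begin{equation}\label{first}
y''=\frac1\pi\int_{\partial K_t}(1+2v^2)H\dd s\geq2+4\tan^2\Theta.
\end{equation}
Next we have $\partial_t\arctan v=H$ and $\partial_t(H\dd s)=-v_{ss}\dd s$. An integration by parts gives
$$\Theta'=\frac1{2\pi}\int_{\partial K_t}\Big(H^2+\frac{v_s^2}{1+v^2}\Big)\mathrm ds.$$
Gage's inequality \cite{G} states that a closed convex $C^2$ curve of length $L$ enclosing area $A$ satisfies $\int H^2\dd s\geq\pi L/A$. Together with the isoperimetric inequality $L\geq2\pi\sqrt y$, it yields
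\begin{equation}\label{second}
\Theta'\geq y^{-1/2}.
\end{equation}
Equality in \eqref{second} holds only if $\partial K_t$ is a circle on which $v$ is constant.

On the standard catenoid \eqref{first} and \eqref{second} are equalities. We measure the deviation from it by
$$\eta=y-\cosh^2t,\qquad\xi=\Theta-\arctan(\sinh t).$$
The right-hand sides of \eqref{first} and \eqref{second} are convex functions of $\Theta$ and $y$. Replacing them by their tangent lines, we obtain
\begin{equation}\label{linear}
\eta''\geq8\sinh t\cosh^2t\;\xi,\qquad\xi'\geq-\frac{\eta}{2\cosh^3t}.
\end{equation}

Now introduce the even functions
$$P(t)=\cosh t\int_t^\beta\frac{u\dd u}{2\cosh^3u},\qquad Q(t)=\cosh t-t\sinh t-2P(t)\cosh^3t.$$
We have $P'=P\tanh t-t/(2\cosh^2t)$, and therefore
\begin{equation}\label{adjoint}
P''=-\frac Q{2\cosh^3t},\qquad Q'=-8\sinh t\cosh^2t\;P.
\end{equation}
Clearly $P(\pm\beta)=0$ and $P>0$ on $(-\beta,\beta)$. The equation defining $\beta$ says precisely that $Q(\pm\beta)=0$. Since $Q'<0$ on $(0,\beta)$, the function $Q$ is also positive on $(-\beta,\beta)$. Set
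$$E=P\eta'-P'\eta+Q\xi.$$
By \eqref{adjoint} and \eqref{linear},
$$E'=P\,\big(\eta''-8\sinh t\cosh^2t\;\xi\big)+Q\,\Big(\xi'+\frac\eta{2\cosh^3t}\Big)\geq0.$$

The function $\xi$ is bounded. The function $y$ is convex and bounded, so it has limits at $\pm\beta$, and $(\beta-|t|)y'(t)\to0$ there. Let $\eta_\pm$ be the limits of $\eta$. Then $E(t)\to\pm|P'(\beta)|\,\eta_\pm$ as $t\to\pm\beta$, and $P'(\beta)\neq0$. The monotonicity of $E$ gives $\eta_-+\eta_+\geq0$. By \eqref{incl} we have $\Area(\Omega_\pm)\geq\pi(\cosh^2\beta+\eta_\pm)$, which proves \eqref{main}.

Suppose that equality holds in \eqref{main}. Then $E$ is constant, so both inequalities in \eqref{linear} are equalities. Since $y^{-1/2}$ is strictly convex, we get $\eta=0$ and equality in \eqref{second}. Thus the $K_t$ are discs of radius $\cosh t$, and they are concentric because $v$ is constant on each boundary. By \eqref{incl} the limit discs are contained in $\Omega_\pm$, and by comparing areas they equal $\Omega_\pm$. Lemma \ref{rigid} shows that the image of $\Sigma$ is a waist. The only waist with this boundary is the maximally stable one, since $u/\cosh u$ attains its maximum only at $u=\beta$. The converse is clear.
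\end{proof}

\begin{remark}\label{example}
Let $\rho_\pm=\sqrt{\Area(\Omega_\pm)/\pi}$. When $\rho_-=\rho_+$, Theorem \ref{area} says that $2a\leq D(\rho_-,\rho_+)$, so the coaxial circles of radii $\rho_\pm$ bound a catenoid. This may fail when the radii are very different.

To see it, let $w=t+i\theta$ with $0\leq t\leq h$ and $\theta\in\R/2\pi\mathbb Z$. For small $\varepsilon>0$ put $\kappa+i\phi=w+\varepsilon e^{-2w}$ and $G=e^{\kappa+i\phi}$. The form
$$\mathrm dx=\tfrac12\big(G\dd w-\overline{G^{-1}\mathrm dw}\big)=e^{i\phi}(\sinh\kappa\dd t+i\cosh\kappa\dd\theta)$$
is exact, because $G^{\pm1}$ contain only odd powers of $e^w$. So $(x,t)$ is a minimal annulus in $\mathbb C\times\R$, and its sections are convex since $\phi_\theta>0$. At $t=0$ we have
$$x_\theta=\tfrac i2e^{i\theta}\big(\exp(\varepsilon e^{-2i\theta})+\exp(-\varepsilon e^{2i\theta})\big)=:\sum c_ke^{ik\theta},$$
so that $\rho_-^2=\sum|c_k|^2/k=1-\varepsilon^2/6+\mathrm O(\varepsilon^4)<1$. On the other hand $\rho_+=\mathrm O(e^h)$. Hence $D(\rho_-,\rho_+)\leq\rho_-h+\mathrm O(1)<h$ for large $h$.
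\end{remark}

No such restriction is needed if we use the surface areas $|\partial\Omega_\pm|$. As usual the surface area is extended by continuity to convex sets without interior. For $n=2$ the inequality below is due to Tkachev \cite{T}. For $n\geq3$ the radii $r_\pm$ are at most half the mean widths of $\Omega_\pm$, and they can be arbitrarily smaller.

\begin{theorem}\label{perimeter}
Let $\Sigma\subset\R^{n+1}$, $n\geq3$, span $\mathrm H^a_{-a}$, and define $r_\pm$ by $|\partial\Omega_\pm|=\sigma r_\pm^m$. Then $r_\pm>0$ and
$$2a\leq D(r_-,r_+).$$
In other words, coaxial spheres of radii $r_\pm$ bound a catenoidal waist in the same slab. If equality holds, then the image of $\Sigma$ is such a waist.
\end{theorem}

\begin{proof}
Let $\sigma\rho^m$ be the flux of $\widehat\Sigma$, write $|\partial K_t|=\sigma r(t)^m$, and set
$$\bar\kappa(t)=\frac1{\sigma\rho^m}\int_{\partial K_t}\kappa\dd\mu.$$
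Since $\mathrm ds=\cosh\kappa\dd\mu$, Jensen's inequality gives
\begin{equation}\label{jensen}
r(t)^m\geq\rho^m\cosh\bar\kappa(t).
\end{equation}
The Alexandrov--Fenchel inequality gives $\int_{\partial K_t}H\dd s\geq m\sigma r(t)^{m-1}$, with equality only for a ball \cite[Chapter 7]{S}. Since $\mu$ is preserved, \eqref{flow} implies
\begin{equation}\label{kbar}
\bar\kappa'=\frac1{\sigma\rho^m}\int_{\partial K_t}H\dd s\geq\frac m\rho(\cosh\bar\kappa)^{1-1/m}.
\end{equation}
Consider the odd increasing function
\begin{equation}\label{T}
T(\kappa)=\frac1m\int_0^\kappa(\cosh u)^{1/m-1}\dd u,\qquad\text{for which}\quad|T(\kappa)|=\tau\big((\cosh\kappa)^{1/m}\big).
\end{equation}
By \eqref{kbar} the function $\rho\,T(\bar\kappa(t))-t$ is nondecreasing. So for $0<t<a$, using \eqref{jensen},
$$2t\leq\rho\,T(\bar\kappa(t))-\rho\,T(\bar\kappa(-t))\leq\rho\,\tau(r(t)/\rho)+\rho\,\tau(r(-t)/\rho).$$
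The surface area of convex sets is monotone and continuous, so \eqref{incl} gives $\limsup_{t\to\pm a}r(t)\leq r_\pm$. Hence $\rho\leq r_\pm$ and $2a\leq D(r_-,r_+)$.

If equality holds, then $\rho\,T(\bar\kappa(t))-t$ is constant and $r(t)\to r_\pm$. Equality in \eqref{kbar} shows that each $K_t$ is a ball and that $\kappa$ is constant on its boundary. So these balls are concentric. The limit balls lie in $\Omega_\pm$ and have the same surface areas, hence they equal $\Omega_\pm$. Now Lemma \ref{rigid} applies.
\end{proof}

For $n\geq3$ the complete catenoid with neck radius $\rho$ has finite height $2\rho\,\tau(\infty)$. So it is not obvious that a catenoid with the same flux as $\Sigma$, the object of comparison in \cite{CD}, reaches across the slab at all. The next theorem shows that it does.

\begin{theorem}\label{flux}
Let $\Sigma\subset\R^{n+1}$, $n\geq3$, span $\mathrm H^a_{-a}$ and have flux $f$. Then
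$$a<\tau(\infty)\,(f/\sigma)^{1/m}.$$
Equivalently, some catenoidal waist of flux $f$ spans $\mathrm H^a_{-a}$. The constant is the best possible.
\end{theorem}

\begin{proof}
The flux of $\widehat\Sigma$ may differ from $f$, so this time we work on $\Sigma$ itself. For $\omega\in\mathbb S^m$ the function $h(t,\omega)=\max_{\Sigma_t}\omega\cdot x$ is convex in $t$. Therefore $\Psi(t,\omega)=T(\operatorname{arcsinh}h_t(t,\omega))$ is nondecreasing in $t$, where $T$ is given by \eqref{T}. By the theorems of Sard and Fubini, almost every $t$ is a regular value of $z$ at which $h(\cdot,\omega)$ is twice differentiable for almost every $\omega$. Fix such a $t$.

Let $U$ be the set of pairs $(p,\omega)$ such that $\omega\cdot x$ attains its maximum on the manifold $\{z=t\}\subset\Sigma$ at $p$, and the principal curvatures at $p$ for the normal $\omega$ are positive. Denote their product by $\mathcal K$. Each $p$ occurs in at most one pair. By Sard's theorem for the Gauss map, almost every $\omega$ occurs.

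Take $(p,\omega)\in U$ with $h(\cdot,\omega)$ twice differentiable at $t$. Along the normal trajectory through $p$ we have $\omega\cdot x\leq h(\cdot,\omega)$, with equality at height $t$. Hence \eqref{flow} gives $h_t=\sinh\kappa$ and $h_{tt}\geq H\cosh^2\kappa$, where $\kappa$ and $H$ are evaluated at $p$ (compare \cite[Theorem A]{T}). It follows that
$$\Psi_t\geq\frac Hm(\cosh\kappa)^{1/m}\geq(\mathcal K\cosh\kappa)^{1/m}.$$
The Jacobian of the Gauss map is $\mathcal K$, so the area formula yields
$$\int_{\mathbb S^m}\Psi_t^{-m}\dd\omega\leq\int_U\Psi_t^{-m}\,\mathcal K\dd s\leq\int_U\frac{\mathrm ds}{\cosh\kappa}\leq f.$$
By Jensen's inequality the mean of $\Psi_t$ over $\mathbb S^m$ is at least $(\sigma/f)^{1/m}$.

By Hopf's lemma $\nabla z\neq0$ on $\partial\Sigma$. So $h_t$ is bounded near $t=\pm a$, hence everywhere, and $\sup|\Psi|<\tau(\infty)$. Integrating in $t$, we get
$$2a\,(\sigma/f)^{1/m}\leq2\sup|\Psi|<2\tau(\infty).$$
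Waists exhausting a complete catenoid show that the constant cannot be lowered.
\end{proof}

We turn to Problem 4 of \cite{CD}. Formulas \eqref{flow} remain valid in $\mathbb H^2\times\R$, with $H$ the geodesic curvature of the sections in $\mathbb H^2$. A catenoidal waist now means a compact rotational minimal annulus bounded by horizontal circles.

\begin{proposition}\label{hyp}
For all small $a>0$ there is an embedded minimal annulus $\Sigma$ with convex sections spanning $\mathbb H^2\times[-a,a]$, such that $\Area(\Sigma)<\Area(\mathcal W)$ for every catenoidal waist $\mathcal W$ which spans this slab and has the same flux.
\end{proposition}

\begin{proof}
The area of an annulus transverse to the horizontal planes is $\int_{-a}^a\int(1+v^2)\dd\mu\dd t$. On $\mathcal W$ the sections are circles, so $H>1$ and $\partial_tv>1$. Thus $|v(t)|\geq|t-t_0|$ for some $t_0$, and a waist of flux $f$ satisfies
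$$\Area(\mathcal W)\geq2af+\tfrac23a^3f.$$

Consider the curve at distance $1$ from a geodesic segment of length $\ell$ in $\mathbb H^2$. It consists of two semicircles and two arcs of length $\ell\cosh1$ and curvature $\tanh1<1$. For large $\ell$ the mean of its squared curvature is less than $1$. Approximating it in $W^{2,2}$, we obtain a real analytic simple closed curve $\gamma$ with positive curvature whose length $f$ satisfies $\int_\gamma H^2\dd s<f$.

By the Cauchy--Kovalevskaya theorem there is a minimal annulus which contains $\gamma\times\{0\}$ and is vertical along it. For small $a$ its part $\Sigma$ in the slab is embedded and has convex sections. Its flux is $f$, and $v=Ht+\mathrm O(t^2)$. Therefore
$$\Area(\Sigma)=2af+\tfrac23a^3\int_\gamma H^2\dd s+\mathrm O(a^4)<2af+\tfrac23a^3f$$
when $a$ is small enough.
\end{proof}
\vspace{.3cm}

These results leave the following questions.\\

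\noindent{\bf Problems.}

{\bf 1.} Let $\Sigma\subset\R^{n+1}$, $n\geq3$, span a slab. Is the sum of the volumes of $\Omega_\pm$ smallest for the symmetric maximally stable waist?

{\bf 2.} In $\R^3$, what is the greatest height for given values of $\Area(\Omega_-)$ and $\Area(\Omega_+)$? The catenoid is optimal when the two are equal. By Remark \ref{example} it is not when their ratio is large.

{\bf 3.} Does Theorem \ref{flux} hold, with the same constant, for $n$-dimensional minimal submanifolds of arbitrary codimension?

{\bf 4.} If the flux is not prescribed, does a catenoidal waist have least area among the minimal surfaces spanning a slab of height less than $\pi$ in $\mathbb H^2\times\R$?

\end{document}
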